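\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\widetilde{K}_{m,n}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sequestration Networks Have at Most Three Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Tang and Wang that a fully open sequestration network has at most three positive steady states, whatever its order, production factor and rate constants. Degenerate steady states are included in the count. A choice of rate constants is bistable exactly when it gives two or more nondegenerate steady states. We parametrize the entire bistability region and show that it is an open cell. We also determine exactly which fully open sequestration networks admit a Hopf bifurcation.
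\end{abstract}

\section{Introduction}\label{sec:intro}

A bistable reaction network can act as a switch. One good choice of rate constants is enough to show that a network has this capacity. To know how many positions the switch can have, and for which rate constants it works, one must control all positive solutions of a polynomial system over its whole parameter space.

We do this for the fully open sequestration networks $\K$, which consist of the reactions
\begin{equation}\label{eq:net}
\begin{gathered}
X_i+X_{i+1}\xrightarrow{r_i}0\quad(1\le i\le n-1),\qquad X_1\xrightarrow{r_n}mX_n,\\
X_i\xrightarrow{r_{n+i}}0,\qquad 0\xrightarrow{r_{2n+i}}X_i\qquad(1\le i\le n).
\end{gathered}
\end{equation}
Here $n\ge2$ is the order and $m\ge1$ is the production factor. Our results are as follows.
\begin{enumerate}[(I)]
\item For all $m$, $n$ and all rate constants, $\K$ has at most three steady states (Theorem~\ref{thm:three}).
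\item For odd $n$, a choice of rate constants is bistable if and only if it gives at least two nondegenerate steady states. Almost every trajectory then converges to one of the two stable steady states (Theorem~\ref{thm:bistable}).
\item For $m\ge2$ and odd $n$, the set of all bistable rate constants is parametrized bijectively by the solutions of two explicit inequalities. It is homeomorphic to $\R^{3n}$ (Theorem~\ref{thm:region}).
\item $\K$ admits a Hopf bifurcation if and only if $m$ exceeds an explicit threshold $m_n$ (Theorem~\ref{thm:hopf}). In particular, ``almost every'' cannot be replaced by ``every'' in (II).
\end{enumerate}

Joshi and Shiu \cite[Theorem 6.4]{JS} showed that $\K$ is multistationary exactly when $m\ge2$ and $n$ is odd. F\'elix, Shiu and Woodstock \cite{FSW} found two nondegenerate steady states for $n=3$ and in finitely many other cases. The closest work to ours is that of Tang and Wang \cite{TW}. For every $m\ge2$ and odd $n\ge3$ they constructed three nondegenerate steady states, two of them stable, under the assumption that all outflow constants but one are sufficiently small. They conjectured \cite[end of Section 4]{TW} that three is the maximum number of nondegenerate steady states, and that multistationarity is equivalent to bistability. Results (I) and (II) settle this conjecture (see Remark~\ref{rmk:conj}), and (III) replaces their sufficient conditions by necessary and sufficient ones. The Joshi--Shiu criterion has since been extended to a larger class of cyclic networks \cite{CJPT}, but we know of no earlier bound independent of $n$ in the multistationary case. Connectivity of multistationarity regions of other networks is studied in \cite{TF,KW}.

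For one-way feedback loops, the standard route to a bound of three is that a negative Schwarzian derivative is preserved under composition; see M\"uller et al.\ \cite{MHE} and Guilberteau \cite{G}. Sequestration couples neighbouring species in both directions, and the relevant Schwarzian derivative can change sign (Remark~\ref{rmk:schwarz}). Our main new tool is a related system of third-order inequalities for a \emph{pair} of functions, which is preserved along the chain of reactions. The passage from a steady-state response curve to stability is in the spirit of Angeli and Sontag \cite{AS}, and uses the theory of monotone systems \cite{H,S}. The threshold in (IV) is a relative of the secant conditions for one-way loops \cite{T,G}. It has $n-1$ where those conditions have $n$, because the inflow of $X_n$ must be positive.

Section~\ref{sec:pre} fixes terminology and states the classical results that we use. Section~\ref{sec:crit} develops the inequalities for pairs of functions. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:sum} is a summary.

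\section{Reaction networks}\label{sec:pre}

Under mass-action kinetics, a reaction $\sum_i\alpha_iX_i\to\sum_i\beta_iX_i$ with rate constant $r_j>0$ contributes the term $r_jx_1^{\alpha_1}\cdots x_n^{\alpha_n}(\beta-\alpha)$ to a vector field $f$. The concentrations evolve by $\dot x=f(x)$. We work in $\R^n_{>0}$, and we write $J(x)$ for the Jacobian matrix of $f$ and $\varphi_t$ for the flow.

A \emph{steady state} is a zero $x\in\R^n_{>0}$ of $f$. A fully open network has no conservation laws, so a steady state is \emph{nondegenerate} when $\det J(x)\ne0$. It is \emph{exponentially stable} if all eigenvalues of $J(x)$ have negative real parts, and \emph{unstable} if it is not Liapunov stable. A rate-constant vector is \emph{bistable} if it gives at least two locally asymptotically stable steady states.

Let $P=\diag(1,-1,1,\dots,(-1)^{n-1})$, and write $p\preceq q$ if $P(q-p)$ has nonnegative entries.

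\begin{theorem}[{\cite[Chapter 3]{S} for (a) and (b); \cite{H} for (c)}]\label{thm:mono}
Let $f$ be a smooth vector field on $\R^n_{>0}$ such that every forward trajectory stays in a compact subset of $\R^n_{>0}$. Suppose that, for every $x$, the matrix $PJ(x)P$ is irreducible and has nonnegative off-diagonal entries.
\begin{enumerate}[(a)]
\item If $p\preceq q$, then $\varphi_t(p)\preceq\varphi_t(q)$ for all $t\ge0$.
\item If $f(p)\succeq0$ (respectively, $f(p)\preceq0$), then $\varphi_t(p)$ is nondecreasing (respectively, nonincreasing) for $\preceq$ and converges to a steady state.
\item For Lebesgue almost every $p$, the $\omega$-limit set of $p$ consists of steady states.
\end{enumerate}
\end{theorem}

Let the rate constants and a steady state depend smoothly on a real parameter $u$. A \emph{Hopf bifurcation} occurs at $u^*$ if the Jacobian matrix there has simple eigenvalues $\pm\ii\omega\neq0$, these are its only eigenvalues on the imaginary axis, and their real part has nonzero derivative in $u$. By Hopf's theorem \cite{MM}, there are then nonconstant periodic orbits arbitrarily near the steady state, for values of $u$ arbitrarily near $u^*$.

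\section{A criterion for at most three zeros}\label{sec:crit}

In this section, functions are smooth near a point $z_0\in\R$ and have nonzero derivative there. All expressions are evaluated at $z_0$. For $\sigma\in\R$, put
\[
N(g)=\frac{g''}{g'},\qquad D_\sigma(g)=\frac{2g'''-3\sigma g''}{g'}.
\]
For $\sigma=N(g)$, the second expression is twice the Schwarzian derivative of $g$. If $g,h>0$, $p=h'/h$ and $q=g'/g$, then direct differentiation gives
\begin{align}
N(1/h)&=N(h)-2p,\label{eq:Ninv}\\
D_\sigma(1/h)&=D_\sigma(h)+6p\bigl(\sigma-N(h)-N(1/h)\bigr),\label{eq:Dinv}\\
(p+q)N(gh)&=pN(h)+qN(g)+2pq,\label{eq:Nprod}\\
(p+q)D_\sigma(gh)&=pD_\sigma(h)+qD_\sigma(g)+6pq\bigl(N(h)+N(g)-\sigma\bigr).\label{eq:Dprod}
\end{align}

\begin{definition}\label{def:adm}
For $h>0$, let $\Lambda(h)$ be the closed interval with endpoints $N(h)$ and $N(1/h)$. The pair $(g,h)$ is \emph{admissible} at $z_0$ if there is a number $\sigma$, called a \emph{certificate}, such that
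\begin{enumerate}[(A)]
\item the three numbers $0$, $N(g)$ and $\sigma-N(g)$ lie in $\Lambda(h)$;
\item the three numbers $D_\sigma(g)$, $D_\sigma(h)$ and $D_\sigma(1/h)$ are positive.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmk:inv}
Admissibility is unaffected if $g$ is replaced by $c_1g+c_2$ with $c_1\ne0$, or if $h$ is replaced by $ch$ or $c/h$ with $c>0$. It is also unaffected by the reflection $z\mapsto 2z_0-z$, which changes the signs of $N$ and of the certificate.
\end{remark}

In the next two proofs $g'h'>0$, so after a reflection we may assume that $g',h'>0$. We write
\[
p=h'/h>0,\qquad a=N(h),\qquad \bar a=N(1/h)=a-2p,\qquad b=N(g).
\]
Condition (A) then reads
\begin{equation}\label{eq:A}
\bar a\le0\le a,\qquad \bar a\le b\le a,\qquad \bar a\le\sigma-b\le a.
\end{equation}

\begin{lemma}\label{lm:prod}
If $(g,h)$ is admissible, $g>0$ and $g'h'>0$, then $(g,gh)$ is admissible.
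\end{lemma}

\begin{proof}
We show that the same certificate $\sigma$ works. Let $q=g'/g>0$. By \eqref{eq:Nprod},
\[
N(gh)=a+\frac{q(b-\bar a)}{p+q}.
\]
Since $0\le b-\bar a\le2p$, we have $a\le N(gh)\le a+2q$. Hence $N(1/(gh))=N(gh)-2p-2q\le\bar a$. So $\Lambda(gh)\supseteq\Lambda(h)$, and (A) holds.

By \eqref{eq:Dprod} and \eqref{eq:A},
\[
(p+q)D_\sigma(gh)=pD_\sigma(h)+qD_\sigma(g)+6pq(a+b-\sigma)>0.
\]
Next, \eqref{eq:Ninv} and \eqref{eq:Dinv} give $N(1/g)=b-2q$ and $D_\sigma(1/g)=D_\sigma(g)+6q(\sigma-2b+2q)$. Apply \eqref{eq:Dprod} to $1/g$ and $1/h$, whose logarithmic derivatives are $-q$ and $-p$. This yields
\[
(p+q)D_\sigma\bigl(1/(gh)\bigr)=pD_\sigma(1/h)+qD_\sigma(g)+6qE,
\]
where
\begin{align*}
E&=q(\sigma-2b+2q)+p(\sigma-\bar a-b+2q)\\
&=(p+q)(\sigma-b-\bar a)+q(a-b)+2q^2.
\end{align*}
By \eqref{eq:A} we have $E>0$, so (B) holds.
\end{proof}

\begin{lemma}\label{lm:sum}
If $(g,h)$ is admissible and $g'h'>0$, then $(g+h,h)$ is admissible.
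\end{lemma}

\begin{proof}
Let $\sigma$ be a certificate for $(g,h)$. Put $\mu=h'/(g'+h')\in(0,1)$ and $\sigma_0=a+\bar a$. For every $\tau\in\R$,
\begin{equation}\label{eq:convex}
c:=N(g+h)=(1-\mu)b+\mu a,\qquad D_\tau(g+h)=(1-\mu)D_\tau(g)+\mu D_\tau(h).
\end{equation}
In particular, $c\in[b,a]\subseteq\Lambda(h)$.

Suppose first that $\sigma\ge\sigma_0$. Then $\bar a=\sigma_0-a\le\sigma-c\le\sigma-b\le a$. By \eqref{eq:convex}, $\sigma$ is a certificate for $(g+h,h)$.

Now suppose that $\sigma<\sigma_0$. We show that $\tau=(1-\mu)\sigma+\mu\sigma_0$ is a certificate. Condition (A) holds because
\[
\tau-c=(1-\mu)(\sigma-b)+\mu\bar a\in\Lambda(h).
\]
By \eqref{eq:Dinv} and $\bar a\le0$,
\[
D_{\sigma_0}(h)=D_{\sigma_0}(1/h)=D_\sigma(1/h)-3(\sigma_0-\sigma)\bar a>0.
\]
Since $D_\tau$ is affine in $\tau$, both $D_\tau(h)$ and $D_\tau(1/h)$ are positive. Finally,
\[
D_\tau(g)=D_\sigma(g)-3\mu(\sigma_0-\sigma)b,\qquad D_\tau(h)=D_{\sigma_0}(h)+3(1-\mu)(\sigma_0-\sigma)a,
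\]
so \eqref{eq:convex} gives
\[
D_\tau(g+h)=(1-\mu)D_\sigma(g)+\mu D_{\sigma_0}(h)+3\mu(1-\mu)(\sigma_0-\sigma)(a-b)>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:crit}
Suppose that $g'>0$ on an open interval $I$, and that $(g,h)$ is admissible at every point of $I$. Then for all $c_1,c_2\in\R$, the function $g'-c_1$ has at most two zeros in $I$, and $g(z)-c_1z-c_2$ has at most three, counted with multiplicity.
\end{theorem}

\begin{proof}
At a zero of $g''$, the inequality $D_\sigma(g)>0$ says that $g'''>0$. So every zero of $g''$ is simple, and $g''$ passes there from negative to positive values. This cannot happen at two consecutive zeros, so $g''$ has at most one zero. The claims follow from Rolle's theorem.
\end{proof}

\section{Sequestration networks and main results}\label{sec:main}

\subsection{Preliminary}

For $r\in\R^{3n}_{>0}$, the vector field of the network \eqref{eq:net} is
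\begin{equation}\label{eq:f}
\begin{cases}
f_1=r_{2n+1}-r_1x_1x_2-(r_n+r_{n+1})x_1,\\
f_i=r_{2n+i}-r_{i-1}x_{i-1}x_i-r_ix_ix_{i+1}-r_{n+i}x_i\qquad(2\le i\le n-1),\\
f_n=r_{3n}+mr_nx_1-r_{n-1}x_{n-1}x_n-r_{2n}x_n.
\end{cases}
\end{equation}
We solve $f_1=\dots=f_{n-1}=0$ successively in terms of $z=x_1$. Put $\xi_1(z)=z$, $F_1(z)=(r_n+r_{n+1})z$ and $I_1=(0,\infty)$. For $1\le i\le n-1$, let $I_{i+1}=\{z\in I_i:F_i(z)<r_{2n+i}\}$, and define on this set
\begin{equation}\label{eq:rec}
\xi_{i+1}=\frac{r_{2n+i}-F_i}{r_i\xi_i},\qquad F_{i+1}=r_{2n+i}-F_i+r_{n+i+1}\xi_{i+1}.
\end{equation}
On $I=I_n$, set
\[
\xi=(\xi_1,\dots,\xi_n),\qquad \Psi(z)=F_n(z)-mr_nz.
\]
Neither $I$ nor $\Psi$ depends on $r_{3n}$.

The \emph{fluxes} at a point $x\in\R^n_{>0}$ are
\begin{equation}\label{eq:flux}
u=r_nx_1,\qquad v_i=r_ix_ix_{i+1}\quad(1\le i\le n-1),\qquad w_i=r_{n+i}x_i\quad(1\le i\le n).
\end{equation}
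Conversely, for $(x,u,v,w)\in\R^{3n}_{>0}$, there is exactly one vector $r=\Phi(x,u,v,w)$ for which $f(x)=0$ and \eqref{eq:flux} holds. It is given by
\begin{equation}\label{eq:Phi}
\begin{gathered}
r_i=\frac{v_i}{x_ix_{i+1}}\quad(i<n),\qquad r_n=\frac{u}{x_1},\qquad r_{n+i}=\frac{w_i}{x_i}\quad(i\le n),\\
r_{2n+1}=u+v_1+w_1,\quad r_{2n+i}=v_{i-1}+v_i+w_i\ \ (1<i<n),\quad r_{3n}=v_{n-1}+w_n-mu.
\end{gathered}
\end{equation}
This vector is positive if and only if $mu<v_{n-1}+w_n$.

Finally, define polynomials in $\lambda$ by $A_1=1$, $S_1=u+w_1+\lambda x_1$ and
\begin{equation}\label{eq:AS}
A_{i+1}=A_i+\frac{S_i}{v_i},\qquad S_{i+1}=S_i+(w_{i+1}+\lambda x_{i+1})A_{i+1}\qquad(1\le i\le n-1).
\end{equation}
Their constant terms $a_i=A_i(0)$ and $s_i=S_i(0)$ depend only on the fluxes.

\subsection{Main results}

\begin{theorem}\label{thm:three}
For any $m\ge1$, any $n\ge2$ and any $r\in\R^{3n}_{>0}$, the network $\K$ has at least one and at most three steady states. It has exactly one if $m=1$ or $n$ is even. If $m\ge2$ and $n$ is odd, then the maximum numbers of steady states, of nondegenerate steady states and of locally asymptotically stable steady states are $3$, $3$ and $2$, respectively.
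\end{theorem}

The upper bounds for $m\geq 2$ and odd $n$ are the new part of this theorem. Uniqueness in the other cases is due to \cite{JS}, and the lower bounds are due to \cite{TW}. Our proof recovers both.

\begin{theorem}[Bistability]\label{thm:bistable}
Let $m\ge1$ and let $n\ge3$ be odd. For each $r\in\R^{3n}_{>0}$, exactly one of the following holds.
\begin{enumerate}[(a)]
\item There is one steady state, and it is globally asymptotically stable in $\R^n_{>0}$.
\item There are two steady states. One is exponentially stable, and the other is degenerate and unstable.
\item There are three steady states $x^{(1)}\preceq x^{(2)}\preceq x^{(3)}$, all nondegenerate. The outer two are exponentially stable, and $x^{(2)}$ is unstable. Almost every trajectory converges to $x^{(1)}$ or to $x^{(3)}$.
\end{enumerate}
In particular, $r$ is bistable if and only if it gives at least two nondegenerate steady states.
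\end{theorem}

\begin{theorem}\label{thm:region}
Let $m\ge2$, let $n\ge3$ be odd, and let $\mathcal B\subset\R^{3n}_{>0}$ be the set of bistable rate-constant vectors.
\begin{enumerate}[(a)]
\item We have $r\in\mathcal B$ if and only if $\Psi'$ has two zeros $z_-<z_+$ in $I$ and
\[
\Psi(z_+)<r_{3n}<\Psi(z_-).
\]
There are exactly two steady states if and only if these zeros exist and $r_{3n}\in\{\Psi(z_-),\Psi(z_+)\}$.
\item The map $\Phi$ in \eqref{eq:Phi} is a homeomorphism from
\[
\Omega=\{(x,u,v,w)\in\R^{3n}_{>0}:\ s_n<mu<v_{n-1}+w_n\}
\]
onto $\mathcal B$. The point $x$ is the middle steady state for $\Phi(x,u,v,w)$.
\item The set $\mathcal B$ is open and homeomorphic to $\R^{3n}$. In particular, it is non-empty and connected.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:conj}
The conjecture in \cite{TW} is worded for all $n\ge3$. For even $n$ the maximum is one by \cite{JS}, so ``three'' must be read there as an upper bound. With this reading, its first half is Theorem~\ref{thm:three}.

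If its second half is read as a statement about the existence of suitable rate constants, it already follows from \cite{JS,TW}. The experiments reported in \cite{TW} concern the stronger statement for fixed rate constants, which is Theorem~\ref{thm:bistable}. The word ``nondegenerate'' cannot be dropped there. By Theorem~\ref{thm:region}, case (b) does occur, though only on a set of measure zero.
\end{remark}

The inequalities defining $\Omega$ can be solved one variable at a time. The resulting procedure involves no search for a small parameter, and it reaches every bistable vector in exactly one way.

\medskip\noindent\textbf{Procedure.}
\underline{Input.} $m\ge2$ and odd $n\ge3$. \underline{Output.} A vector $r\in\mathcal B$.\\
\underline{Step 1.} Choose any $x\in\R^n_{>0}$ and $u>0$, and then $0<w_1<(m-1)u$.\\
\underline{Step 2.} For $i=1,\dots,n-2$, choose any $v_i>0$, and then $0<w_{i+1}<(mu-s_i)/a_{i+1}$.\\
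\underline{Step 3.} Choose $0<w_n<(mu-s_{n-1})/a_{n-1}$, and then
\[
v_{n-1}>\max\Bigl\{mu-w_n,\ \frac{w_ns_{n-1}}{mu-s_{n-1}-w_na_{n-1}}\Bigr\}.
\]
\underline{Step 4.} Return $r=\Phi(x,u,v,w)$.

\begin{example}
For $m\ge2$ and odd $n\ge3$, take $x_i=u=1$, $v_i=mn$ and $w_i=1/(2n)$ for all $i$. By induction, $a_i\le1+(i-1)/n<2$ and $s_i\le1+(2i-1)/(2n)<2$. So this point lies in $\Omega$, and \eqref{eq:Phi} gives bistable rate constants in closed form. For $m=2$ and $n=3$, the equation $\Psi(z)=r_{3n}$ becomes
\[
(z-1)(1512z^2-6450z+1849)=0.
\]
The stable steady states are approximately $(0.309,3.670,0.216)$ and $(3.957,0.107,14.89)$.
\end{example}

For the last result, let $\theta_n=\pi/(n-1)$ if $n$ is even and $\theta_n=2\pi/(n-1)$ if $n$ is odd. Put
\[
m_n=\begin{cases}(\sec\theta_n)^{n-1}&\text{if }\theta_n<\pi/2,\\ \infty&\text{otherwise, that is, for }n=2,3,5.\end{cases}
\]
For instance, $m_4=8$, $m_7=64$ and $m_9=16$. We have $m_n<2$ for even $n\ge10$ and for odd $n\ge31$.

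\begin{theorem}\label{thm:hopf}
The network $\K$ admits a Hopf bifurcation if and only if $m>m_n$. More precisely:
\begin{enumerate}[(a)]
\item If $m\le m_n$, then for every $r$ and every steady state $x$, all nonreal eigenvalues of $J(x)$ have negative real parts. For even $n$, the steady state is always exponentially stable. For odd $n$, the middle steady state in Theorem~\ref{thm:bistable}(c) is a hyperbolic saddle with one unstable direction.
\item If $m>m_n$, then some $r$ gives a nonconstant periodic orbit. For odd $n$, such an $r$ can be chosen bistable. For even $n$, some $r$ makes the unique steady state unstable.
\end{enumerate}
\end{theorem}

\section{Proofs of main results}\label{sec:proof}

\underline{First}, we identify the steady states with the solutions of $\Psi(z)=r_{3n}$ and count them using Section~\ref{sec:crit}. \underline{Second}, we show that the sign of $\Psi'$ decides stability for odd $n$, and deduce the description of $\mathcal B$. \underline{Finally}, we use the recursion \eqref{eq:AS} to locate the nonreal eigenvalues. Throughout, $e_n=(0,\dots,0,1)^T$.

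\subsection{At most three steady states}

\begin{lemma}\label{lm:curve}
Each $I_i$ is a non-empty open interval. On it, $\xi_i>0$, and both $\xi_i'$ and $F_i'$ have the strict sign $(-1)^{i-1}$. Also, $F_i(I_i)=(0,\infty)$. For $z\in I$,
\begin{equation}\label{eq:fxi}
f(\xi(z))=(r_{3n}-\Psi(z))\,e_n,
\end{equation}
and the steady states are exactly the points $\xi(z)$ with $z\in I$ and $\Psi(z)=r_{3n}$.
\end{lemma}

\begin{proof}
The claims about $I_i$, $\xi_i$ and $F_i$ are clear for $i=1$. Suppose they hold for some $i<n$. Then $I_{i+1}=F_i^{-1}((0,r_{2n+i}))$ is a non-empty open interval. On it, the functions $r_{2n+i}-F_i$ and $1/\xi_i$ are positive, and their derivatives have sign $(-1)^i$. By \eqref{eq:rec}, the same is true of $\xi_{i+1}$ and $F_{i+1}$.

The end of $I_{i+1}$ where $F_i\to r_{2n+i}$ is a point of $I_i$, so $F_{i+1}\to0$ there. At the other end, $F_i\to0$. Since $0<r_{n+i}\xi_i\le F_i$, we get $\xi_i\to0$ and hence $F_{i+1}\to\infty$. This completes the induction.

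By \eqref{eq:rec}, $F_i=r_{i-1}\xi_{i-1}\xi_i+r_{n+i}\xi_i$ for $i\ge2$, and $r_i\xi_i\xi_{i+1}=r_{2n+i}-F_i$ for $i<n$. This gives \eqref{eq:fxi}. Conversely, let $x$ be a positive solution of $f_1=\dots=f_{n-1}=0$. These equations show successively that $x_1\in I_i$ and $x_i=\xi_i(x_1)$ for every $i$.
\end{proof}

\begin{lemma}\label{lm:adm}
For $2\le i\le n$, the pair $(F_i,\xi_i)$ is admissible at every point of $I_i$.
\end{lemma}

\begin{proof}
Let $\beta=r_{2n+1}/(r_n+r_{n+1})$. On $I_2=(0,\beta)$ we have $\xi_2=c_1(\beta-z)/z$ and $F_2=c_2/z-c_3z+c_4$, with constants $c_1,c_2,c_3>0$ and $c_4\in\R$. Fix $z\in I_2$ and put $\mu=c_2/(c_2+c_3z^2)\in(0,1)$. Then
\[
\Lambda(\xi_2)=\Bigl[-\frac2z,\ \frac2{\beta-z}\Bigr],\qquad N(F_2)=-\frac{2\mu}z.
\]
So (A) holds with $\sigma=-2\mu/z$. Condition (B) holds as well, because
\[
D_\sigma(F_2)=\frac{12\mu(1-\mu)}{z^2},\quad D_\sigma(\xi_2)=\frac{12(1-\mu)}{z^2},\quad D_\sigma(1/\xi_2)=\frac{12}{(\beta-z)^2}+\frac{12\mu}{z(\beta-z)}.
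\]

Now let $2\le i<n$, and suppose that $(F_i,\xi_i)$ is admissible at a point of $I_{i+1}$. Put $V=r_{2n+i}-F_i>0$. By Remark~\ref{rmk:inv}, the pair $(V,1/(r_i\xi_i))$ is admissible. By Lemma~\ref{lm:curve}, the derivatives of $V$, $1/\xi_i$ and $\xi_{i+1}$ have the same sign. Lemma~\ref{lm:prod} therefore shows that $(V,\xi_{i+1})$ is admissible. Apply Lemma~\ref{lm:sum} to $(V,r_{n+i+1}\xi_{i+1})$ and rescale the second function. This shows that $(F_{i+1},\xi_{i+1})$ is admissible.
\end{proof}

\begin{lemma}\label{lm:count}
If $n$ is even, then $\Psi-r_{3n}$ has exactly one zero in $I$. If $n$ is odd, then $\Psi-r_{3n}$ is negative near the left end of $I$ and tends to $+\infty$ at the right end. In that case, counted with multiplicity, $\Psi-r_{3n}$ has one or three zeros and $\Psi'$ has at most two.
\end{lemma}

\begin{proof}
The interval $I\subseteq I_2$ is bounded. At the end where $F_n\to0$, the limit of $\Psi$ is at most $0<r_{3n}$. At the other end, $\Psi\to+\infty$. For even $n$ we have $\Psi'<0$, which proves the first claim. For odd $n$, the function $F_n$ is increasing, and the bounds three and two follow from Lemma~\ref{lm:adm} and Theorem~\ref{thm:crit}. The signs at the two ends force the number of zeros of $\Psi-r_{3n}$ to be odd.
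\end{proof}

\begin{remark}\label{rmk:schwarz}
One cannot always take the certificate $\sigma=N(F_n)$. Let $n=3$, $r_1=r_2=r_3+r_4=r_7=r_8=1$, $r_5=1/100$ and $r_6=2$. Up to an additive constant, $F_3=-z-1/(100z)+2/(1-z)$. Its Schwarzian derivative is positive at $z=1/10$ and negative at $z=1/2$, and both points lie in $I$.
\end{remark}

\subsection{Bistability}

\begin{lemma}\label{lm:char}
For every $x\in\R^n_{>0}$ there is a number $C>0$ such that
\begin{equation}\label{eq:char}
\det(\lambda-J(x))=C\bigl(S_n(\lambda)-(-1)^{n-1}mu\bigr).
\end{equation}
If $n$ is odd and $x=\xi(z)$, then $z\Psi'(z)=s_n-mu$. In particular, $J(\xi(z))$ is then singular if and only if $\Psi'(z)=0$.
\end{lemma}

\begin{proof}
Let $\zeta_i=(-1)^{i-1}x_iA_i(\lambda)$. For $1<i<n$, the $i$-th entry of $(\lambda-J)\zeta$ is
\[
(-1)^{i-1}\bigl[(w_i+\lambda x_i)A_i+v_{i-1}(A_i-A_{i-1})-v_i(A_{i+1}-A_i)\bigr],
\]
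which vanishes by \eqref{eq:AS}. The same computation in the first and last rows gives
\begin{equation}\label{eq:zeta}
(\lambda-J)\zeta=\bigl((-1)^{n-1}S_n(\lambda)-mu\bigr)e_n.
\end{equation}
Deleting the last row and the first column of $\lambda-J$ leaves a triangular matrix with diagonal entries $r_1x_1,\dots,r_{n-1}x_{n-1}$. Cramer's rule for $\zeta_1=x_1$ now gives \eqref{eq:char}, with $C=x_1^{-1}\prod_{i<n}r_ix_i$.

The same minor shows that the first $n-1$ rows of $J$ have a one-dimensional kernel. Differentiating \eqref{eq:fxi} gives
\begin{equation}\label{eq:Jxi}
J(\xi(z))\,\xi'(z)=-\Psi'(z)\,e_n.
\end{equation}
For $x=\xi(z)$ and $\lambda=0$, the vectors $\zeta$ and $z\xi'(z)$ lie in that kernel and have the same first entry. So they are equal, and comparing \eqref{eq:zeta} with \eqref{eq:Jxi} finishes the proof.
\end{proof}

For odd $n$, the nonzero off-diagonal entries of $PJ(x)P$ are $r_ix_i$ in position $(i,i+1)$, $r_ix_{i+1}$ in position $(i+1,i)$, and $mr_n$ in position $(n,1)$. They are positive, and the matrix is irreducible. By the Perron--Frobenius theorem, its eigenvalue $\rho(x)$ of largest real part is real and has a left eigenvector with positive entries.

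\begin{lemma}\label{lm:perron}
If $n$ is odd and $z\in I$, then $\rho(\xi(z))$ and $-\Psi'(z)$ have the same sign.
\end{lemma}

\begin{proof}
Let $y$ be the positive left eigenvector. Multiplying \eqref{eq:Jxi} by $y^TP$ gives $\rho\,y^TP\xi'(z)=-y_n\Psi'(z)$. The entries of $P\xi'(z)$ are positive by Lemma~\ref{lm:curve}.
\end{proof}

\begin{lemma}\label{lm:box}
Let $n$ be odd. Every compact subset of $\R^n_{>0}$ lies in the interior of a forward invariant box $\{x:p^-\preceq x\preceq p^+\}\subset\R^n_{>0}$ with $f(p^-)\succeq0\succeq f(p^+)$. In particular, Theorem~\ref{thm:mono} applies to \eqref{eq:f}.
\end{lemma}

\begin{proof}
Choose large numbers $L_i>r_{2n+i}/r_{n+i}$ for $i<n$, and then a large $L_n>(r_{3n}+mr_nL_1)/r_{2n}$. Consider the box $\prod_i[\eta,L_i]$ with $\eta>0$ small. We have $f_i<0$ on its face $x_i=L_i$, and $f_i>0$ on its face $x_i=\eta$. So the box is forward invariant. Its corners $p^-=(\eta,L_2,\eta,\dots,\eta)$ and $p^+=(L_1,\eta,L_3,\dots,L_n)$ have the stated properties.
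\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bistable}]
By Lemmas~\ref{lm:curve} and~\ref{lm:count}, there are one, two or three steady states.

(a) Suppose that $x^*$ is the only one. Take any box as in Lemma~\ref{lm:box} with $x^*$ in its interior. By Theorem~\ref{thm:mono}(b), both $\varphi_t(p^-)$ and $\varphi_t(p^+)$ tend to $x^*$. By Theorem~\ref{thm:mono}(a), $\varphi_t\to x^*$ uniformly on the box. This gives global attraction. Together with continuous dependence on initial values over bounded time intervals, it also gives Liapunov stability.

(b) Suppose that there are two. By Lemma~\ref{lm:count}, $\Psi-r_{3n}$ has a simple zero $z_1$ and a double zero $z_2$. Its only change of sign is at $z_1$, so $\Psi'(z_1)>0$. Thus $\xi(z_1)$ is exponentially stable by Lemma~\ref{lm:perron}, and $\xi(z_2)$ is degenerate by Lemma~\ref{lm:char}.

Let $z$ lie strictly between the two zeros. By \eqref{eq:fxi}, $f(\xi(z))\succeq0$ if $z<z_1$, and $f(\xi(z))\preceq0$ if $z>z_1$. In either case, Theorem~\ref{thm:mono}(b) shows that the first coordinate of $\varphi_t(\xi(z))$ moves monotonically away from $z_2$, and that the trajectory converges to a steady state. The limit must be $\xi(z_1)$. Letting $z\to z_2$ shows that $\xi(z_2)$ is unstable.

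(c) Suppose that there are three, say $x^{(j)}=\xi(z_j)$ with $z_1<z_2<z_3$. They are ordered by $\preceq$, since $P\xi'$ has positive entries. By Lemma~\ref{lm:count} the zeros are simple, and the signs of $\Psi'$ at them are $+,-,+$. Lemmas~\ref{lm:char} and~\ref{lm:perron} give nondegeneracy and the local stability claims.

The $\omega$-limit sets are connected, so by Theorem~\ref{thm:mono}(c) almost every trajectory converges to one of the three steady states. It remains to show that the Borel set $W$ of points whose trajectories converge to $x^{(2)}$ has measure zero.

Suppose that $p\preceq q$ are distinct points of $W$. The vector $d(t)=P(\varphi_t(q)-\varphi_t(p))$ is nonnegative and nonzero, and it tends to $0$. By the integral mean value formula, $\dot d=M(t)d$ with $M(t)\to PJ(x^{(2)})P$. Let $y$ be a positive left eigenvector of this limit for $\rho=\rho(x^{(2)})>0$. For large $t$ we have $y^TM(t)\ge\frac\rho2y^T$ entrywise. So $y^Td(t)$ is positive and eventually increasing, which contradicts $d(t)\to0$. Hence each line parallel to the $x_1$-axis meets $W$ at most once, and $W$ has measure zero by Fubini's theorem.
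\end{proof}

\subsection{The full region of bistability}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
(a) If there are at least two steady states, then $\Psi-r_{3n}$ has either three simple zeros, or one simple and one double zero. In both cases, $\Psi'$ has two distinct zeros by Rolle's theorem.

Conversely, suppose that $\Psi'$ has zeros $z_-<z_+$. By Lemma~\ref{lm:count}, they are simple and there are no others. So $\Psi$ increases from a limit below $r_{3n}$ to $\Psi(z_-)$, decreases to $\Psi(z_+)$, and then increases to $+\infty$. Counting the solutions of $\Psi=r_{3n}$ on these three pieces and applying Theorem~\ref{thm:bistable} proves (a).

(b) By \eqref{eq:flux} and \eqref{eq:Phi}, the points of $\Omega$ correspond bijectively to the pairs $(r,x)$ in which $r$ is positive, $x$ is a steady state for $r$, and $s_n<mu$. By Lemma~\ref{lm:char}, the last condition means that $\Psi'(x_1)<0$. By Lemma~\ref{lm:count}, this holds exactly when there are three steady states and $x$ is the middle one. So $\Phi$ is a continuous bijection from the open set $\Omega\subset\R^{3n}$ onto $\mathcal B$. By invariance of domain, $\mathcal B$ is open and $\Phi$ is a homeomorphism.

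(c) We have $s_1=u+w_1$ and $s_{i+1}=s_i+w_{i+1}a_{i+1}>s_i$. Also,
\[
s_n=s_{n-1}+w_na_{n-1}+w_ns_{n-1}/v_{n-1}.
\]
Thus Steps 1 and 2 of the Procedure say exactly that $s_{n-1}<mu$. Given this, Step 3 says exactly that $s_n<mu<v_{n-1}+w_n$. So these steps describe $\Omega$. In them, each variable ranges over a non-empty open interval or half-line, whose finite endpoints depend continuously on the variables chosen earlier. Rescaling or translating each range to $(0,1)$ or $(0,\infty)$ gives a homeomorphism from $\Omega$ onto a product of $3n$ open intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Existence, the bound three, and uniqueness for even $n$ follow from Lemmas~\ref{lm:curve} and~\ref{lm:count}. If $m=1$ and $n$ is odd, then $z\Psi'(z)=s_n-u>0$ on $I$, so the steady state is unique. If $m\ge2$ and $n$ is odd, then Theorem~\ref{thm:bistable} shows that at most two steady states are stable. All three maxima are attained on the non-empty set $\mathcal B$.
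\end{proof}

\subsection{Hopf bifurcations}

\begin{lemma}\label{lm:secant}
Suppose that, at some steady state, $J$ has an eigenvalue $\lambda$ with $\re\lambda\ge0$ and $\im\lambda>0$. Then $m>m_n$.
\end{lemma}

\begin{proof}
Evaluate all $A_i$ and $S_i$ at $\lambda$. By \eqref{eq:char} and $r_{3n}>0$,
\begin{equation}\label{eq:eig}
S_n=(-1)^{n-1}mu,\qquad mu<v_{n-1}+w_n.
\end{equation}
Write \eqref{eq:AS} in the form
\begin{equation}\label{eq:ratio}
\frac{A_{i+1}}{S_i}=\frac{A_i}{S_i}+\frac1{v_i},\qquad \frac{S_{i+1}}{A_{i+1}}=\frac{S_i}{A_{i+1}}+(w_{i+1}+\lambda x_{i+1}).
\end{equation}
By induction, no $A_i$ or $S_i$ vanishes, and the ratios $S_i/A_i$ and $S_i/A_{i+1}$ lie in the open first quadrant. Denote their arguments by $\delta_i$ and $\gamma_i$, respectively. The first equation in \eqref{eq:ratio} gives $0<\gamma_i<\delta_i<\pi/2$. The second gives $|S_{i+1}|\ge|S_i|$, since both summands lie in the first quadrant.

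Take imaginary parts in the first equation of \eqref{eq:ratio}, and in $1=A_i/A_{i+1}+S_i/(v_iA_{i+1})$. We obtain
\begin{equation}\label{eq:im}
|A_{i+1}|\sin\gamma_i=|A_i|\sin\delta_i,\qquad |A_i|\sin(\delta_i-\gamma_i)=\frac{|S_i|}{v_i}\sin\gamma_i.
\end{equation}
In particular, $|A_i|\ge1$ for all $i$. Taking real parts in the definition of $S_1$ and in the second equation of \eqref{eq:ratio} then gives
\begin{equation}\label{eq:re}
|S_1|\cos\delta_1>u,\qquad |S_{i+1}|\cos\delta_{i+1}\ge|S_i|\cos\gamma_i+w_{i+1}.
\end{equation}

The positive number $\Theta_j=\delta_j+\sum_{i<j}(\delta_i-\gamma_i)$ is an argument of $S_j$. So \eqref{eq:eig} gives $\Theta_n\ge(n-1)\theta_n$. Since $\Theta_2<\pi$, we must have $n\ge3$. Note that $\Theta_n-\Theta_{n-1}=\delta_n-\gamma_{n-1}$. Let $k=n-1$ if $\delta_n\le\gamma_{n-1}$, and let $k=n$ otherwise. In both cases,
\[
\Theta_k\ge(n-1)\theta_n,\qquad |S_k|\le mu.
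\]
Put $T_i=[\gamma_i,\delta_i]$ for $i<k$, and $T_k=[0,\delta_k]$. The lengths of these intervals add up to $\Theta_k$. For $0<c<\pi/2$, let $\nu(c)$ be the sum of the lengths of the sets $T_i\cap[0,c]$. We claim that
\begin{equation}\label{eq:nu}
\nu(c)\le(n-1)c.
\end{equation}

This is clear if $k=n-1$, so let $k=n$. By \eqref{eq:re}, \eqref{eq:eig} and $\delta_n>\gamma_{n-1}$,
\[
|S_{n-1}|\cos\gamma_{n-1}+w_n\le mu\cos\delta_n<(v_{n-1}+w_n)\cos\gamma_{n-1}.
\]
Hence $|S_{n-1}|<v_{n-1}$, and \eqref{eq:im} yields
\[
\sin(\delta_{n-1}-\gamma_{n-1})<\frac{\sin\gamma_{n-1}}{|A_{n-1}|}\le\sin\gamma_{n-1}\,\frac{\sin\gamma_{n-2}}{\sin\delta_{n-2}}.
\]
Let $\ell$ and $\ell'$ be the lengths of $T_{n-2}\cap[0,c]$ and $T_{n-1}\cap[0,c]$. It suffices to show that $\ell+\ell'\le c$, and we may assume that both lengths are positive. Then $\gamma_{n-1}<c$, and $d:=\gamma_{n-2}+\ell=\min\{c,\delta_{n-2}\}$. The quotient $\sin(d-\ell)/\sin d=\cos\ell-\cot d\,\sin\ell$ increases with $d$, so
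\[
\sin\ell'<\sin c\,\frac{\sin(d-\ell)}{\sin d}\le\sin(c-\ell).
\]
Thus $\ell'<c-\ell$, which proves \eqref{eq:nu}.

By \eqref{eq:re}, we have $m\ge|S_k|/u>\sec\delta_k\prod_{i<k}(\cos\gamma_i/\cos\delta_i)$. Take logarithms, write $\tan s=\int_0^s\sec^2c\,dc$, and change the order of integration:
\begin{align*}
\log m>\sum_{i=1}^k\int_{T_i}\tan s\,ds&=\int_0^{\pi/2}\bigl(\Theta_k-\nu(c)\bigr)\sec^2c\,dc\\
&\ge(n-1)\int_0^{\pi/2}\max\{\theta_n-c,0\}\sec^2c\,dc.
\end{align*}
The last integral equals $\log\sec\theta_n$ if $\theta_n<\pi/2$, and it diverges otherwise. So $m_n$ is finite and $m>m_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
(a) Let $m\le m_n$. The claim about nonreal eigenvalues is Lemma~\ref{lm:secant}, and it excludes Hopf bifurcations. The polynomial $S_n$ has positive coefficients. So by \eqref{eq:char}, $J$ has no eigenvalue in $[0,\infty)$ for even $n$, and at most one, counted with multiplicity, for odd $n$. At the middle steady state there is a positive eigenvalue by Lemma~\ref{lm:perron}. This proves (a).

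(b) Let $m>m_n$, so that $n\ge4$. For $\epsilon>0$ and $0<u<1$, take
\[
x_i=\epsilon^{i-1},\qquad v_i=\epsilon^i\ \ (i\le n-2),\qquad v_{n-1}=m,\qquad w_1=1-u,\qquad w_i=\epsilon^i\ \ (i\ge2).
\]
Then $r=\Phi(x,u,v,w)$ is positive, $x$ is a steady state, and the polynomials $A_i$ and $S_i$ do not depend on $u$. With $B_i=\epsilon^{i-1}A_i$, the recursion \eqref{eq:AS} starts from $B_1=1$, $S_1=1+\lambda$ and reads
\[
B_{i+1}=\epsilon B_i+S_i\ \ (i\le n-2),\qquad B_n=\epsilon B_{n-1}+\frac{\epsilon^{n-1}}mS_{n-1},\qquad S_{i+1}=S_i+(\epsilon+\lambda)B_{i+1}.
\]
Hence $S_n\to(1+\lambda)^{n-1}$ coefficientwise as $\epsilon\to0$.

At $\omega=\tan\theta_n$, the function $(1+\ii\omega)^{n-1}$ takes the value $(-1)^{n-1}m_n$, and its imaginary part changes sign. Since $m_n<m$, for small $\epsilon$ there are $\omega>0$ and $u^*\in(0,1)$ such that
\[
S_n(\ii\omega)=(-1)^{n-1}mu^*.
\]
Fix such an $\epsilon$. By \eqref{eq:char}, $\pm\ii\omega$ are eigenvalues of $J$ at $u=u^*$.

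The identity \eqref{eq:char} is also valid with $m$ replaced by $0$. So the roots of $S_n$ are the eigenvalues of $J$ with its corner entry $mr_n$ replaced by $0$. This matrix is tridiagonal, and its opposite off-diagonal entries have positive products, so it is similar to a symmetric matrix. As $S_n$ has positive coefficients, its roots are therefore negative real numbers $-\lambda_1,\dots,-\lambda_n$. It follows that $|S_n(\ii y)|$ is strictly increasing in $|y|$ for real $y$, and that
\[
\frac{S_n'(\ii\omega)}{S_n(\ii\omega)}=\sum_{j=1}^n\frac1{\lambda_j+\ii\omega}
\]
has positive real part. So at $u=u^*$ the eigenvalues $\pm\ii\omega$ are simple, and they are the only ones on the imaginary axis. Differentiating $S_n(\lambda(u))=(-1)^{n-1}mu$ gives $\lambda'(u^*)=S_n(\ii\omega)/(u^*S_n'(\ii\omega))$, which has positive real part.

Thus a Hopf bifurcation occurs at $u^*$. There are periodic orbits for some $u$ arbitrarily near $u^*$, and $x$ is unstable for $u$ slightly larger than $u^*$. Finally, $s_n<|S_n(\ii\omega)|=mu^*$. So for odd $n$, Theorem~\ref{thm:region}(b) shows that $r$ is bistable for all $u$ near $u^*$.
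\end{proof}

\section{Summary}\label{sec:sum}

A fully open sequestration network of any order has at most three steady states, because the function $F_n$ has at most one inflection point. For odd order, the number of steady states determines their stability, and for $m\ge 2$ the bistable rate constants form a single open cell with an explicit parametrization. Hopf bifurcations occur exactly when $m>m_n$. We have not determined whether every trajectory converges when $m\le m_n$, since Theorem~\ref{thm:hopf}(a) excludes only periodic orbits arising from Hopf bifurcations. It would also be useful to know for which of the more general cyclic networks in \cite{CJPT} the bound three remains true.

\end{document}
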